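\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\vol}{{\rm vol}}
\newcommand{\disc}{{\rm disc}}

\begin{document}
\title{A short proof of the equivalence of spectral and discrepancy convergence for graphlets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chung's theorem that a graph sequence converges under the spectral distance if and only if it converges under the discrepancy distance. One change of variables in an integral over level sets replaces the rounding argument and improves the underlying estimate from $20\epsilon\log(1/\epsilon)$ to $2\epsilon(1+\log(1/\epsilon))$. We treat all convergent degree distributions, for dense and sparse graphs alike. In this generality the original normalization of the spectral distance needs a correction, as an example shows. We also give a brief proof that a graphlet of rank $2$ with positive eigenvalues is a union of two quasi-random graphlets.
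\end{abstract}
\setlength{\parskip}{8pt}

\section{Introduction}

For dense graphs, small discrepancy and small nontrivial eigenvalues are two of the equivalent descriptions of quasi-randomness \cite{CGW}. Chung \cite{C} turned both properties into distances between graphs of arbitrary density. Her main result \cite[Theorem 2]{C} states that, once the degree distributions converge, the two distances have the same convergent sequences. The limits are called \emph{graphlets}.

The difficult direction is to bound the norm of an operator from its values on characteristic functions. Bounds of this kind are due to Bollob\'as and Nikiforov \cite{BN} and, without dependence on the number of vertices, to Bilu and Linial \cite{BL}. The proof in \cite{BL}, and the later proofs of Butler \cite{Bu}, Chung \cite{C} and Bolla \cite{Bo}, have a common plan. One rounds the test functions to a geometric progression of values, controls the rounding error, and then estimates separately the parts of a double sum near and far from the diagonal. Lev \cite{L} found a different proof. He constructs a nearly extremal vector whose nonzero entries have bounded ratios, and then passes to characteristic vectors in two stages.

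Our proof needs no rounding and no extremal vector. We write the two test functions exactly as integrals of their level sets, and integrate first over pairs of levels with a fixed ratio. What is left is an elementary integral in one variable.

The statement of the theorem requires some care. The argument in \cite{C} computes as if each degree distribution $\mu_n$ could be replaced by the limit $\mu$. This is harmless when $\mu_n/\mu\to1$ uniformly. Under the stated hypothesis of $L^1$ convergence, however, the theorem is false if the formulas for the spectral distance are taken literally (Remark \ref{example}). We therefore give two statements. Theorem \ref{fixed} concerns the two distances that are compared in Chung's proof, and it allows $\mu_n/\mu$ to vary between any two positive constants. Theorem \ref{main} assumes only $L^1$ convergence and keeps her definition of the discrepancy distance. It measures the spectral distance between the normalized Laplacians.

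The definitions are in Section \ref{def}. Section \ref{one} contains the level set argument and Theorem \ref{fixed}, and replaces the whole of the original proof. Section \ref{general} supplies the passage from $\mu_n$ to $\mu$. Section \ref{r2} treats graphlets of rank $2$, and Section \ref{remarks} has some closing comments. We use no result from the papers cited.

Several of the ingredients are known. Up to the constant, Lemma \ref{key} is the weighted form of the Bilu--Linial lemma. The idea of using discrepancy for comparable levels and degrees for distant levels comes from \cite{BL}. Integration over level sets is standard in interpolation theory \cite{SW}, and Lev applies it to a single vector. The truncation in Section \ref{general} is the usual one for uniformly integrable operators (see \cite{W}). What we add is the computation in Lemma \ref{key} and the treatment of varying measures.

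\section{The spectral distance and the discrepancy distance}\label{def}

All sets are measurable, all functions are real, and logarithms are natural. Inner products and norms with a subscript $\nu$ refer to $L^2(\nu)$. Those without a subscript refer to Lebesgue measure on $[0,1]$, and $|S|$ is the Lebesgue measure of $S$. We write $\chi_S$ for the characteristic function of $S$ and $\Pi_S$ for multiplication by $\chi_S$.

\subsection{The Laplace operator and the degree distribution}

Let $G_n$ be a weighted graph on $n$ vertices, with loops allowed. It has a symmetric nonnegative adjacency matrix $A_n$, positive degrees $d_v$, and volume $\vol(G_n)=\sum_vd_v$. A \emph{labeling} divides $[0,1]$ into intervals $I_v$ of length $1/n$, one for each vertex. We fix a labeling of each $G_n$. For $x\in I_v$ and $y\in I_w$, put
\[
\rho_n(x)=\frac{nd_v}{\vol(G_n)},\qquad
P_n(x,y)=\frac{nA_n(v,w)}{d_v},\qquad
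N_n(x,y)=\frac{nA_n(v,w)}{\sqrt{d_vd_w}}.
\]
The \emph{degree distribution} $\mu_n$ is the probability measure with density $\rho_n$. The two kernels act by integration against $dy$. The Laplace operator is $\Delta_n=I-P_n$, and the normalized Laplacian is $\mathcal L_n=I-N_n$.

Let $u_n=\sqrt{\rho_n}$. The isometry $f\mapsto u_nf$ from $L^2(\mu_n)$ onto $L^2[0,1]$ carries $P_n$ to $N_n$. The operator $P_n$ has a nonnegative kernel, is self-adjoint on $L^2(\mu_n)$, and fixes the constants. Hence $\|N_n\|\le1$ and
\begin{equation}\label{markov}
0\le\langle\chi_S,P_n\chi_T\rangle_{\mu_n}\le\min\{\mu_n(S),\mu_n(T)\}.
\end{equation}

The degree distributions \emph{converge} to the measure $\mu$ with density $\rho$ if $\int|\rho_n-\rho|\to0$. In that case $u=\sqrt\rho$ satisfies $\|u_n-u\|^2\le\int|\rho_n-\rho|\to0$.

\subsection{The two distances}

The weight of the edges between $S$ and $T$, divided by $\sqrt{\vol(S)\vol(T)}$, is
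\begin{equation}\label{en}
e_n(S,T)=\frac{\langle\chi_S,P_n\chi_T\rangle_{\mu_n}}{\sqrt{\mu_n(S)\mu_n(T)}}
=\frac{\langle u_n\chi_S,N_n(u_n\chi_T)\rangle}{\|u_n\chi_S\|\,\|u_n\chi_T\|}\in[0,1].
\end{equation}
Here and below, $0/0$ means $0$. The \emph{discrepancy distance} of \cite{C}, and its variant for a fixed measure $\mu$, are
\begin{align*}
\disc(G_m,G_n)&=\sup_{S,T}|e_m(S,T)-e_n(S,T)|,\\
\disc_\mu(G_m,G_n)&=\sup_{S,T}\frac{|\langle\chi_S,(\Delta_m-\Delta_n)\chi_T\rangle_\mu|}{\sqrt{\mu(S)\mu(T)}}.
\end{align*}

The proof in \cite{C} compares $\disc_\mu$ with $\|\Delta_m-\Delta_n\|_\mu$. For general degree distributions we take the \emph{spectral distance} to be $\|\mathcal L_m-\mathcal L_n\|$. Thus each $\Delta_n$ is moved isometrically to a common space before we subtract. If $\rho_n/\rho\to1$ uniformly, the two norms differ by $o(1)$, and so do $\disc$ and $\disc_\mu$.

Let $Z=\{\rho=0\}$. We say that $G_n$ \emph{converges under the spectral distance to a graphlet} $(\mu,\Delta)$ if $\mu_n$ converges to $\mu$ and $\|N_n-N\|\to0$ for an operator $N$ with $N\Pi_Z=0$. The last condition is empty when $\rho>0$. It expresses the requirement that the limit be an operator on $L^2(\mu)$, and we define $\Delta$ on that space by $N(uf)=u\,(I-\Delta)f$.

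\begin{remark}
In \cite{C} the distances are first minimized over labelings, up to measure preserving maps. Nothing is lost by fixing the labelings. Indeed, Theorems \ref{fixed} and \ref{main} and their proofs apply to any partitions into sets $I_v$ of measure $1/n$. If a sequence is Cauchy for a minimized distance, choose $m_1<m_2<\cdots$ so that all graphs after $G_{m_j}$ are at distance less than $2^{-j}$ from it. For $m_j<n\le m_{j+1}$, label $G_n$ by subdividing the cells of $G_{m_j}$ in proportions that achieve this bound. The labeled sequence is then Cauchy. For $\disc$, the degree distributions still converge, because $e_n(S,[0,1])^2=\mu_n(S)$. For the spectral distance, their closeness is part of the Cauchy condition in \cite{C}.
\end{remark}

\section{The equivalence of the distances under a fixed measure}\label{one}

\begin{lemma}\label{key}
Let $\nu$ be a probability measure, $M$ a bounded operator on $L^2(\nu)$, and $0<\epsilon\le c$. Suppose that for all $S$ and $T$,
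\[
|\langle\chi_S,M\chi_T\rangle_\nu|\le\min\bigl\{c\,\nu(S),\ \epsilon\sqrt{\nu(S)\nu(T)},\ c\,\nu(T)\bigr\}.
\]
Then $\|M\|_\nu\le2\epsilon\bigl(1+\log(c/\epsilon)\bigr)$.
\end{lemma}

\begin{proof}
Let $f,g\ge0$ be simple functions of norm $1$. Write $f=\int_0^\infty\chi_{\{f>s\}}\,ds$ and $g=\int_0^\infty\chi_{\{g>t\}}\,dt$, and substitute $t=rs$:
\[
\langle f,Mg\rangle_\nu=\int_0^\infty\!\!\int_0^\infty\langle\chi_{\{f>s\}},M\chi_{\{g>rs\}}\rangle_\nu\;s\,ds\,dr.
\]
We have $\int_0^\infty\nu(f>s)\,s\,ds=1/2$ and $\int_0^\infty\nu(g>rs)\,s\,ds=1/(2r^2)$. Apply each of the three assumed bounds to the inner integral, using Cauchy--Schwarz for the middle one. This gives
\[
|\langle f,Mg\rangle_\nu|\le\frac12\int_0^\infty\min\Bigl\{c,\frac\epsilon r,\frac c{r^2}\Bigr\}\,dr=\epsilon\Bigl(1+\log\frac c\epsilon\Bigr),
\]
where the minimum changes form at $r=\epsilon/c$ and $r=c/\epsilon$. Allowing $f$ and $g$ to change sign costs a factor $2$, since $\|f_+\|_\nu+\|f_-\|_\nu\le\sqrt2\,\|f\|_\nu$. Simple functions are dense, so the lemma follows.
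\end{proof}

\begin{theorem}\label{fixed}
Suppose that $C^{-1}\mu\le\mu_n\le C\mu$ for all $n$. Then $\epsilon=\disc_\mu(G_m,G_n)$ satisfies
\[
\epsilon\le\|\Delta_m-\Delta_n\|_\mu\le2\epsilon\bigl(1+\log(C^2/\epsilon)\bigr),
\]
where the right side is $0$ if $\epsilon=0$. In particular, the two distances have the same Cauchy sequences.
\end{theorem}

\begin{proof}
For the lower bound, test on characteristic functions. By (\ref{markov}), both $\langle\chi_S,P_m\chi_T\rangle_\mu$ and $\langle\chi_S,P_n\chi_T\rangle_\mu$ lie between $0$ and $C^2\min\{\mu(S),\mu(T)\}$. So Lemma \ref{key} applies to $M=P_n-P_m$ with $c=C^2$.
\end{proof}

For $C=1$ and $\epsilon<0.02$, the upper bound is less than $3\epsilon\log(1/\epsilon)$. The bound given in \cite{C} for this range is $20\epsilon\log(1/\epsilon)$.

\section{The equivalence of convergence for general degree distributions}\label{general}

When the measures vary, $\mu_n(T)$ is a good relative approximation to $\mu(T)$ as long as $\mu(T)$ is not small. The point of the next proof is that either kind of convergence makes the small sets negligible.

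\begin{theorem}\label{main}
Let $G_n$ be any graph sequence whose degree distributions converge to $\mu$. Then the following are equivalent:

\noindent(1) $G_n$ converges under the spectral distance to a graphlet $(\mu,\Delta)$.

\noindent(2) $\disc(G_m,G_n)\to0$ as $m,n\to\infty$.
\end{theorem}

\begin{proof}
Since $\|u_n-u\|\to0$ and $\|N_n\|\le1$, formula (\ref{en}) gives, uniformly in $S$ and $T$,
\begin{equation}\label{large}
\langle u\chi_S,N_n(u\chi_T)\rangle=e_n(S,T)\sqrt{\mu(S)\mu(T)}+o(1).
\end{equation}

$(1)\Rightarrow(2)$. Given $\epsilon>0$, fix $k$ so that $\|N_n-N\|\le\epsilon$ for $n\ge k$. The kernel $N_k$ is bounded, and $|T\setminus Z|\to0$ as $\mu(T)\to0$. Hence there is $\delta>0$ such that $\mu(T)\le\delta$ implies $\|N_k\Pi_{T\setminus Z}\|\le\epsilon$. For such $T$ and $n\ge k$,
\[
e_n(S,T)\le\|N_n\Pi_T\|\le\|N\Pi_{T\setminus Z}\|+\epsilon\le3\epsilon.
\]
By symmetry, $e_n(S,T)\le3\epsilon$ also when $\mu(S)\le\delta$. On all other pairs, $e_n$ converges uniformly by (\ref{large}). Thus $\limsup\disc(G_m,G_n)\le3\epsilon$.

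$(2)\Rightarrow(1)$. Let $e$ be the uniform limit of $e_n$. Fix $0<\epsilon<1$ and put $\eta=2\epsilon(1+\log(1/\epsilon))$.

\noindent{\it Claim:} There is $\delta>0$ such that, for all large $n$, we have $\|N_n\Pi_T\|\le\eta$ whenever $\mu(T)\le\delta$.

\noindent{\it Proof of the Claim:}
For fixed $n$, the quantity $e_n(S,T)$ is a function of the numbers $|S\cap I_v|$ and $|T\cap I_v|$, which range over a compact cube. It is continuous, even where its denominator vanishes, because $e_n(S,T)\le\sqrt{|S||T|}\max N_n$. So $e_n(S\cup R,T)-e_n(S,T)\to0$ as $|R|\to0$, uniformly in $S$ and $T$. The uniform limit $e$ inherits this property. We can therefore fix a set $R$ with $\mu(R)>0$ such that, for all $S$ and $T$,
\[
e(S,T)\le e(S\cup R,T)+\frac\epsilon3\le\sqrt{\frac{\mu(T)}{\mu(R)}}+\frac\epsilon3.
\]
The second inequality is the limit of (\ref{markov}). Take $\delta=\epsilon^2\mu(R)/9$, and take $n$ so large that $\sup|e_n-e|\le\epsilon/3$. If $\mu(T)\le\delta$, then $e_n(S,T')\le\epsilon$ for all $S$ and all $T'\subseteq T$. By (\ref{markov}), Lemma \ref{key} applies to $P_n\Pi_T$ with $\nu=\mu_n$ and $c=1$. As $\|N_n\Pi_T\|=\|P_n\Pi_T\|_{\mu_n}$, the Claim follows.

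Let $K=N_m-N_n$ with $m,n$ large, and let $\|F\|=1$. The set $T=\{\delta F^2>\rho\}$ has $\mu(T)\le\delta$, and $F=\Pi_TF+uf$ with $|f|\le\delta^{-1/2}$ and $\|uf\|\le1$. Since $K$ is self-adjoint,
\[
\langle F,KF\rangle=\langle F+uf,K\Pi_TF\rangle+\langle uf,K(uf)\rangle.
\]
By the Claim, the first term is at most $4\eta$ in absolute value. In the second, write $f=\int_0^{\delta^{-1/2}}(\chi_{\{f>s\}}-\chi_{\{f<-s\}})\,ds$ and use (\ref{large}). Taking the supremum over $F$, we obtain
\[
\|N_m-N_n\|\le4\eta+\frac4\delta\bigl(\disc(G_m,G_n)+o(1)\bigr).
\]
Let $m,n\to\infty$ and then $\epsilon\to0$. It follows that $N_n$ converges in norm to some $N$. The Claim with $T=Z$ gives $N\Pi_Z=0$.
\end{proof}

\begin{remark}\label{example}
Neither of the formulas for the spectral distance in \cite[Section 2.3]{C} can be used in Theorem \ref{main}. To see this we adapt the vector $(1/\sqrt j)$, which appears in the extremal examples of \cite{BL,L}. For $n\ge2$, let $h_n=\sqrt{n/(j\log n)}$ on $I_j$, let $a_j$ be the value of $1+h_n$ there, and let $A_n(i,j)$ be proportional to $a_ia_j$. Then $P_ng=\int g\,d\mu_n$. For any labeling,
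\[
\int_Th_n\le2\sqrt{|T|/\log n},\qquad\|h_n\|\to1,\qquad\|\rho_n-1-h_n\|\to0.
\]
So $\mu_n$ converges to Lebesgue measure $\mu$. The sequence is Cauchy for both $\disc$ and $\disc_\mu$, since
\[
e_n(S,T)=\sqrt{\mu_n(S)\mu_n(T)},\qquad
\disc_\mu(G_m,G_n)=\sup_T\frac{|\mu_m(T)-\mu_n(T)|}{\sqrt{|T|}}.
\]

Now fix $m$ and let $n\to\infty$. Then $\langle\rho_n-\rho_m,h_n\rangle\to1$, so
\[
\|\Delta_m-\Delta_n\|_\mu=\|\rho_m-\rho_n\|\ge1-o(1).
\]
The other formula in \cite{C} compares the quotients $\langle f,\Delta_kg\rangle_{\mu_k}/(\|f\|_{\mu_k}\|g\|_{\mu_k})$ for $k=m$ and $k=n$. Take $f=g=1+n^{1/3}\chi_{I_1}$, where $I_1$ belongs to the labeling of $G_n$. Since $\mu_m(I_1)=O(1/n)$ and $\mu_n(I_1)\sim(n\log n)^{-1/2}$, the two quotients tend to $0$ and $1$.

Thus the sequence is Cauchy for neither formula. Yet every $P_n$ has rank one, so the sequence is quasi-random and is meant to converge by \cite[Theorem 3]{C}. It does converge in our sense, because $N_n(x,y)=u_n(x)u_n(y)$.
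\end{remark}

\section{Graphlets with rank $2$}\label{r2}

The characterization in \cite[Theorem 5]{C} also has a short proof, if one decomposes the limit first and returns to the graphs afterwards. The decomposition is the classical plane rotation which shows that a nonnegative positive semidefinite matrix of rank $2$ is completely positive (see \cite{BS}).

Let $D_n$ be the diagonal degree matrix of $G_n$, and let $\vol(S)=\sum_{v\in S}d_v$. To a \emph{splitting} $d_v=d'_v+d''_v$ of the degrees into nonnegative parts we attach the matrix
\[
B_n(v,w)=\frac{d'_vd'_w}{\sum_zd'_z}+\frac{d''_vd''_w}{\sum_zd''_z}.
\]

\begin{theorem}\label{rank}
Suppose that $G_n$ converges to a graphlet $(\mu,\Delta)$, and let $P=I-\Delta$. Then the following are equivalent:

\noindent(i) $P$ is positive semidefinite and has rank at most $2$.

\noindent(ii) The graphlet is a union of two quasi-random graphlets. That is, there are $0<\alpha<1$ and probability densities $p,q$ with respect to $\mu$ such that $\alpha p+(1-\alpha)q=1$ and
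\[
Pg=\alpha\langle p,g\rangle_\mu\,p+(1-\alpha)\langle q,g\rangle_\mu\,q.
\]

\noindent(iii) There are splittings with $\|D_n^{-1/2}(A_n-B_n)D_n^{-1/2}\|\to0$.

\noindent(iv) There are splittings and $\epsilon_n\to0$ such that, for all vertex sets $S$ and $T$,
\[
\Bigl|\sum_{v\in S,\,w\in T}(A_n-B_n)(v,w)\Bigr|\le\epsilon_n\sqrt{\vol(S)\vol(T)}.
\]

\noindent In this case the second eigenvalue of $P$ is $1-\langle p,q\rangle_\mu$. It lies strictly between $0$ and $1$ exactly when $p\ne q$ and $pq\ne0$ in $L^2(\mu)$.
\end{theorem}

\begin{proof}
Passing to the limit shows that $P$ is self-adjoint, fixes the constants, and satisfies $\langle\chi_S,P\chi_T\rangle_\mu\ge0$.

$(i)\Rightarrow(ii)$. With respect to $\mu$, the operator $P$ has a kernel $1+\psi(x)\psi(y)$ with $\int\psi\,d\mu=0$, and this kernel is nonnegative almost everywhere. If $\psi=0$, take $p=q=1$. Otherwise $\psi$ takes both signs. Nonnegativity then shows that its essential infimum $-a$ is finite and that $\psi\le1/a$. So $p=1+\psi/a$ and $q=1-a\psi$ are probability densities. With $\alpha=a^2/(1+a^2)$ we have $\alpha p+(1-\alpha)q=1$ and
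\[
\alpha\,p(x)p(y)+(1-\alpha)\,q(x)q(y)=1+\psi(x)\psi(y).
\]

$(ii)\Rightarrow(iii)$. Let $\theta=\alpha p$, extended by $0$ on $Z$, so that $0\le\theta\le1$. On each interval $I_v$ let $\theta_n$ be the average of $\theta$, and put $d'_v=\theta_nd_v$. Since $\theta_n\to\theta$ boundedly and in measure, $\theta_nu_n\to\theta u$ in $L^2[0,1]$. Turn $D_n^{-1/2}B_nD_n^{-1/2}$ into a kernel in the same way as $N_n$; this operation preserves operator norms. Its first summand is
\[
\frac{(\theta_nu_n)(x)\,(\theta_nu_n)(y)}{\langle\theta_nu_n,u_n\rangle},
\]
which converges in norm to $\alpha\,(pu)(x)\,(pu)(y)$. The second is treated in the same way with $1-\theta$. Their sum therefore tends to $N$, as does $N_n$.

$(iii)\Rightarrow(i)$. The operator $N$ is a norm limit of positive semidefinite operators of rank at most $2$.

$(iii)\Leftrightarrow(iv)$. For the forward direction, test on the vectors $D_n^{1/2}\chi_S$ and $D_n^{1/2}\chi_T$. For the converse, note that $A_n$ and $B_n$ are symmetric and nonnegative with row sums $d_v$. So Lemma \ref{key} applies to $D_n^{-1}(A_n-B_n)$, with $\nu(v)=d_v/\vol(G_n)$ and $c=1$.

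Finally, $\alpha p+(1-\alpha)q=1$ shows that the trace of $P$ is
\[
\alpha\|p\|_\mu^2+(1-\alpha)\|q\|_\mu^2=2-\langle p,q\rangle_\mu,
\]
and $P$ has rank one exactly when $p=q$.
\end{proof}

Convergence has to be assumed in Theorem \ref{rank}, because (iii) and (iv) remain true when two sequences with different limits are interlaced.

\section{Concluding remarks}\label{remarks}

\noindent(1) The logarithm in Lemma \ref{key} cannot be removed \cite{BL}. We do not know whether the constant $2$ is best possible.

\noindent(2) The proof of Lemma \ref{key} uses no symmetry of $M$, and $f$ and $g$ may live on different measure spaces. It therefore covers the rectangular matrices of \cite{Bu} as well. There it replaces the bound $150\epsilon(1+8\log(1/\epsilon))$ on the second normalized singular value by $2\epsilon(1+\log(1/\epsilon))$.

\noindent(3) Unlike Theorem \ref{fixed}, Theorem \ref{main} gives no uniform rate, since $\delta$ depends on the sequence.

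\end{document}
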